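\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the rough scaling limit of nearly unstable heavy tailed Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Jaisson and Rosenbaum showed that the scaling limits of nearly unstable Hawkes processes with a heavy tailed kernel solve a singular Volterra equation, and are integrated rough Cox-Ingersoll-Ross processes when the tail index exceeds $1/2$. We give a short proof of their results, under the same assumptions and for every tail index in $(0,1)$. We work with the tail of the kernel instead of its resolvent. Tightness then follows from the monotonicity of this tail, and the limiting equation from dominated convergence. All the regularity statements come from one deterministic bound on second differences. As a complement, a comparison argument shows that the limiting equation has only one solution for a given Brownian path, so that the whole sequence converges.
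\end{abstract}

\section{Introduction}\label{intro}

In the point process $(N_t)_{t\geq 0}$ introduced by Hawkes \cite{hawkes}, each event raises the rate of future events. Its intensity is
$$\lambda_t=\mu+\int_{(0,t)}\phi(t-s)dN_s,$$
for a constant $\mu>0$ and a kernel $\phi\geq 0$. When $\|\phi\|_1<1$ is fixed, the process obeys a law of large numbers with Brownian fluctuations, see \cite{bacry}. A random limit appears at first order when $\|\phi\|_1$ approaches one as the time horizon grows. For kernels with a finite first moment, this limit is an integrated Cox-Ingersoll-Ross (CIR) process \cite{jr15}.

In \cite{jr16}, Jaisson and Rosenbaum treat kernels whose mass beyond $x$ is of order $x^{-\alpha}$, with $\alpha\in(0,1)$. They show that the limit points of the rescaled processes solve a Volterra equation driven by a time changed Brownian motion. For $\alpha>1/2$, these limit points are integrals of a fractional CIR process with Hurst parameter $\alpha-1/2$. This gave a microscopic explanation of the roughness of volatility reported in \cite{gjr}.

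The proof in \cite{jr16} is built on the resolvent $\sum_{n\geq 1}\phi^{*n}$, whose weak limit is found through a Tauberian theorem and a Laplace inversion. Regularity is then obtained by fractional calculus and a bootstrap on H\"older exponents, and the equation for the derivative by the stochastic Fubini theorem. The resolvent remains the starting point for Hawkes processes in the more general theories of \cite{aj,sx,xu}. Another route goes through the cluster representation and Riccati-Volterra equations, see \cite{er,jus,pz}. These equations also yield uniqueness in law for the limit \cite{aj,alp}, a question left open in \cite{jr16}. For convergence of the intensities, which requires more of the kernel, see \cite{hxz}.

Here we prove the results of \cite{jr16} without any of these tools. We start from an identity which expresses the martingale part of $N$ as the integral against $dN$ of an explicit, positive and non-increasing function. This identity is known in the theory of market impact, where the function is the propagator of Jaisson \cite{jaisson}, see also Jusselin and Rosenbaum \cite{jus}. Our observation is that it need not be solved for $N$. As it stands, it bounds the increments of $N$ and passes to the limit. Only the limiting equation has to be inverted, and this is a telescoping sum.

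Section \ref{assumpt} sets up the model and derives the identity. The results are stated and compared with earlier work in Section \ref{main}, and proved in Section \ref{proofs}. An appendix states the three textbook theorems that we quote.

\section{Assumptions and intuitions for the proof}\label{assumpt}

Let $T$ go to infinity along a sequence. For each $T$, let $N^T$ be a Hawkes process started from $N_0^T=0$, with jump times $(J_n^T)_{n\geq 1}$ and intensity
$$\lambda_t^T=\mu^T+a_T\int_{(0,t)}\phi(t-s)dN_s^T,\qquad \mu^T>0.$$
Thus $M_t^T=N_t^T-\int_0^t\lambda_s^Tds$, stopped at any $J_n^T$, is a martingale in the filtration of $N^T$. We work throughout under the two assumptions of \cite{jr16}. Under the first one, it is classical that $N^T$ exists and does not explode.

\begin{assumption}\label{h1}
We have $0<a_T<1$, and $\phi$ is a probability density on $\R^+$ whose distribution function $F$ satisfies $\alpha x^\alpha(1-F(x))\to K$ as $x\to+\infty$, where $\alpha\in(0,1)$ and $K>0$.
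\end{assumption}

\begin{assumption}\label{h2}
With $\delta=K\Gamma(1-\alpha)/\alpha$, we have for some $\lambda>0$ and $\mu^*>0$
$$T^\alpha(1-a_T)\to\lambda\delta,\qquad T^{1-\alpha}\mu^T\to\mu^*\delta^{-1}.$$
\end{assumption}

The rescaled processes of \cite{jr16} are, for $t\in[0,1]$,
$$X_t^T=\theta_T^2N_{Tt}^T,\qquad Z_t^T=\theta_TM_{Tt}^T,\qquad\text{where }\theta_T=\sqrt{\frac{1-a_T}{T^\alpha\mu^*\delta^{-1}}}\to 0.$$
Note that $[Z^T,Z^T]=X^T$.

Integrating the intensity gives $\int_0^t\lambda_s^Tds=\mu^Tt+a_T\sum_{J_n^T\leq t}F(t-J_n^T)$, that is
$$\sum_{J_n^T\leq t}\big(1-a_TF(t-J_n^T)\big)=\mu^Tt+M_t^T.$$
We write this at time $Tt$ and multiply by $\theta_T^2/(1-a_T)$. Almost surely, for all $t\in[0,1]$,
\begin{equation}\label{key}
\int_{[0,t]}k_T(t-s)dX_s^T=u_Tt+\kappa_TZ_t^T,\qquad k_T(t)=\frac{1-a_TF(Tt)}{1-a_T},
\end{equation}
where, by Assumption \ref{h2},
$$u_T=\frac{T^{1-\alpha}\mu^T}{\mu^*\delta^{-1}}\to 1,\qquad \kappa_T=\frac{\theta_T}{1-a_T}\to\kappa=\frac{1}{\sqrt{\mu^*\lambda}}.$$

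The function $k_T$ is non-increasing and $k_T\geq 1$. Moreover, for $t>0$,
$$k_T(t)=1+a_T\frac{(Tt)^\alpha\big(1-F(Tt)\big)}{T^\alpha(1-a_T)}\,t^{-\alpha}.$$
Since $x^\alpha(1-F(x))$ is bounded and tends to $K/\alpha$, dominated convergence gives
\begin{equation}\label{convk}
k_T(t)\to k(t)=1+\frac{t^{-\alpha}}{\lambda\Gamma(1-\alpha)},\quad\text{pointwise on $(0,1]$ and in $L^1(0,1)$.}
\end{equation}

The plan can be read from \eqref{key}. Its right hand side is of order one, and on the left each event in $(t-h,t]$ has weight at least $k_T(h)$. Hence the increment of $X^T$ over this interval is at most of order $1/k_T(h)$, which is about $h^\alpha$. This will give tightness, and \eqref{convk} will identify the limit.

\section{Main results}\label{main}

Functions on $[0,1]$ or $(0,1]$ are extended by zero to the negative half line. We write $\|v\|$ for the supremum of $|v|$ over $(-\infty,1]$ and
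$$\Delta_hv(t)=v(t)-v(t-h),\qquad v*w(t)=\int_0^tv(t-s)w(s)ds.$$
In particular $1*v$ is the primitive of $v$. The letter $c$ stands for finite constants which never depend on $T$, $t$ or $h$.

\subsection{The function $f^{\alpha,\lambda}$}

The limit is described by the Mittag-Leffler density and its primitive:
$$f^{\alpha,\lambda}(t)=\lambda t^{\alpha-1}\sum_{n\geq 0}\frac{(-\lambda t^\alpha)^n}{\Gamma(\alpha n+\alpha)},\qquad F^{\alpha,\lambda}=1*f^{\alpha,\lambda}.$$
We abbreviate $f^{\alpha,\lambda}$ to $f$. We need two elementary facts. In the terminology of \cite{gls}, the first says that $k$ is the resolvent of the first kind of $f$.

\begin{proposition}\label{propf}
We have $k*f=1$ on $(0,1]$, and $\int_0^1|\Delta_hf(t)|dt\leq ch^\alpha$ for $h\in(0,1]$.
\end{proposition}

\begin{proof}
For $r>0$, let $p_r(t)=t^{r-1}/\Gamma(r)$. The beta integral gives $p_r*p_{r'}=p_{r+r'}$. Since $k=p_1+\lambda^{-1}p_{1-\alpha}$ and $f=\lambda\sum_{n\geq 0}(-\lambda)^np_{(n+1)\alpha}$, and all series converge absolutely,
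$$k*f=\sum_{n\geq 0}\big((-\lambda)^np_{n\alpha+1}-(-\lambda)^{n+1}p_{(n+1)\alpha+1}\big)=p_1=1.$$
Next, $f(t)$ is $t^{\alpha-1}$ times an entire function of $t^\alpha$. So $|f(t)|\leq ct^{\alpha-1}$ and $|f'(t)|\leq ct^{\alpha-2}$ on $(0,1]$, and
\[
\int_0^1|\Delta_hf(t)|dt\leq c\int_0^ht^{\alpha-1}dt+c\int_h^1\big((t-h)^{\alpha-1}-t^{\alpha-1}\big)dt\leq ch^\alpha.\qedhere
\]
\end{proof}

\subsection{The limit of the rescaled Hawkes processes}

Proposition \ref{prop_main}, Theorem \ref{theo_main} and Theorem \ref{theo_deriv} below are the results of \cite{jr16}. Convergence in law refers to the Skorohod topology on $[0,1]$.

\begin{proposition}\label{prop_main}
The laws of $(Z^T,X^T)$ form a tight sequence. For each limit point $(Z,X)$, the process $Z$ is a continuous martingale with bracket $X$.
\end{proposition}

\begin{theorem}\label{theo_main}
Let $(Z,X)$ be a limit point. On an extension of its probability space, there is a Brownian motion $B$ such that, for all $t\in[0,1]$, $Z_t=B_{X_t}$ and
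\begin{equation}\label{eint}
X_t=\int_0^tsf^{\alpha,\lambda}(t-s)ds+\frac{1}{\sqrt{\mu^*\lambda}}\int_0^tf^{\alpha,\lambda}(t-s)B_{X_s}ds.
\end{equation}
Almost surely, $X$ is H\"older continuous on $[0,1]$ of every order less than $1\wedge 2\alpha$.
\end{theorem}

By a solution of \eqref{eint} we mean a continuous non-negative process which satisfies it almost surely. No adaptedness is required. The next statement goes beyond \cite{jr16}.

\begin{proposition}\label{prop_uniq}
For any Brownian motion $B$, Equation \eqref{eint} has a solution $X$, unique up to indistinguishability, and $X$ is a measurable function of $B$. The whole sequence $(Z^T,X^T)$ converges in law to $(B_X,X)$.
\end{proposition}

\subsection{The derivative of the limit}

\begin{theorem}\label{theo_deriv}
Suppose that $\alpha>1/2$ and that $X$ solves \eqref{eint}. Almost surely, $X$ is differentiable on $[0,1]$ and $Y=X'$ is H\"older continuous of every order less than $\alpha-1/2$. On an extension of the probability space, there is a Brownian motion $B^1$ such that for every $t\in[0,1]$, almost surely,
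\begin{equation}\label{equavol}
Y_t=F^{\alpha,\lambda}(t)+\frac{1}{\sqrt{\mu^*\lambda}}\int_0^tf^{\alpha,\lambda}(t-s)\sqrt{Y_s}dB_s^1.
\end{equation}
\end{theorem}

\subsection{Discussion}

$\bullet~$ The advantage of \eqref{key} is that $k_T$ is explicit and monotone, and converges in $L^1$ directly from the assumptions. The rescaled resolvents are in general neither explicit nor monotone, and Laplace transforms only give their weak convergence. The general limit theorems of \cite{aj} and \cite{sx} take further properties of the resolvents as hypotheses, such as $L^1$ convergence or a uniform $L^2$ bound. On the other hand, they cover many models not considered here.

$\bullet~$ For the difference of two Hawkes processes, Identity \eqref{key} is Lemma 4.1 in the arXiv version of \cite{jus}, where the power law limit of $k_T$ also appears. It serves there to describe prices and market impact, while the limit of the Hawkes processes is obtained by adapting \cite{er,jr16}. From \cite{jr16} we keep the general scheme: tightness, identification of the bracket, and the Dambis-Dubins-Schwarz theorem.

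$\bullet~$ In the April 2015 version of \cite{jr16}, tightness of $X^T$ is inferred from its monotonicity and a bound on $\E[X_1^T]$. The Skorohod topology also requires a control of increments, as the functions $\min(n(t-1/2)^+,1)$ show. Inequality \eqref{incr} below supplies it.

$\bullet~$ Recovering smoothness from second differences is a classical device, due to Marchaud \cite{marchaud} and Zygmund \cite{zygmund}. Here it gives the regularity of $X$, the existence of $Y$ and the regularity of $Y$ together, path by path. It replaces the fractional calculus of \cite{jr16}. It also replaces the later route for $\alpha>1/2$, through the stochastic Fubini theorem, moments of all orders and Kolmogorov's criterion, see \cite{aj,alp}.

$\bullet~$ The convergence in Proposition \ref{prop_uniq} is known through Riccati-Volterra equations \cite{aj,jus}. We have not found the pathwise uniqueness in the literature; related time change equations are studied in \cite{aas}. Our argument combines two known ideas. One is that strict monotonicity in time forces uniqueness for ordinary differential equations which are irregular in space, see \cite{cpu,mcc}. The other is the extremum principle for fractional derivatives, see \cite{luchko}. The uniqueness is relative to $B$, not to $B^1$. For rough square root equations in It\^o form, pathwise uniqueness can fail, see \cite{huber,neuman}.

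\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{prop_main}}

Since $k_T\geq 1$, Identity \eqref{key} gives
$$0\leq X_t^T\leq u_T+\kappa_TZ_t^T,\qquad t\in[0,1].$$
Taking expectations at time $1\wedge(J_n^T/T)$ and letting $n\to\infty$, we get $\E[X_1^T]\leq u_T$. By Proposition \ref{bdg}, $Z^T$ and $(Z^T)^2-X^T$ are therefore martingales, and
\begin{equation}\label{mom}
\E\big[\|Z^T\|^4\big]\leq c\,\E\big[(X_1^T)^2\big]\leq c\,\E\big[(u_T+\kappa_TZ_1^T)^2\big]\leq c(u_T^2+\kappa_T^2u_T)\leq c.
\end{equation}

Let $h\in(0,1]$ and let $\sigma\leq\tau\leq(\sigma+h)\wedge 1$ be stopping times. As $k_T$ is positive and non-increasing, \eqref{key} at time $\tau$ gives $k_T(h)(X_\tau^T-X_\sigma^T)\leq u_T+\kappa_TZ_\tau^T$. By optional stopping,
\begin{equation}\label{incr}
\E\big[(Z_\tau^T-Z_\sigma^T)^2\big]=\E\big[X_\tau^T-X_\sigma^T\big]\leq\frac{u_T}{k_T(h)}\underset{T\to+\infty}{\longrightarrow}\frac{1}{k(h)}\leq ch^\alpha.
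\end{equation}
The jumps of $Z^T$ and $X^T$ have sizes $\theta_T$ and $\theta_T^2$. So by Aldous' criterion (Proposition \ref{aldous}), the sequence $(Z^T,X^T)$ is tight and each limit point $(Z,X)$ is continuous.

By \eqref{mom}, the martingales $Z^T$ and $(Z^T)^2-X^T$ are bounded in $L^2$ uniformly in $T$. By uniform integrability, $Z$ and $Z^2-X$ are then martingales in the filtration of $(Z,X)$. Since $X$ is continuous, non-decreasing and null at zero, $[Z,Z]=X$.\qed

\subsection{Proof of Equation \eqref{eint} in Theorem \ref{theo_main}}

Integrating \eqref{key} in time, we obtain
$$k_T*X^T(t)=\int_0^t(u_Ts+\kappa_TZ_s^T)ds.$$
By Skorohod's representation and the continuity of $(Z,X)$, we may assume that $(Z^T,X^T)$ converges uniformly to $(Z,X)$ along a subsequence, almost surely. Then \eqref{convk} gives $k*X=1*G$, where $G_t=t+\kappa Z_t$. Convolving with $f$ and using $k*f=1$, we get $1*X=1*(f*G)$. Both $X$ and $f*G$ are continuous, so $X=f*G$. This identity depends only on the law of $(Z,X)$. Finally, Proposition \ref{dds} gives a Brownian motion $B$ with $Z=B_X$, and \eqref{eint} follows.\qed

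\subsection{Proof of the regularity statements in Theorems \ref{theo_main} and \ref{theo_deriv}}\label{secreg}

This part is deterministic. Fix a function $b$ on $\R^+$ with $b(0)=0$ which is locally H\"older continuous of every order less than $1/2$. Almost every Brownian path is such a function. We say that a continuous $x:[0,1]\to\R^+$ is \emph{driven by $b$} if
$$x=f*g,\qquad\text{where } g(t)=t+\kappa b(x(t)).$$
Then $x(0)=g(0)=0$. It is enough to prove the following lemma, in which constants may depend on $b$, $x$ and the exponents.

\begin{lemma}\label{reg}
If $x$ is driven by $b$, it is H\"older continuous of every order $\beta<1\wedge 2\alpha$. If moreover $\alpha>1/2$, then $x$ is differentiable and $x'$ is H\"older continuous of every order $\eta<\alpha-1/2$.
\end{lemma}

\begin{proof}
We have $2\Delta_hx-\Delta_{2h}x=\Delta_h^2x=(\Delta_hf)*(\Delta_hg)$. By Proposition \ref{propf}, for any $\gamma\in(0,1/2)$,
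\begin{equation}\label{second}
\|2\Delta_hx-\Delta_{2h}x\|=\|\Delta_h^2x\|\leq ch^\alpha\big(h+\|\Delta_hx\|^\gamma\big),\qquad h\in(0,1].
\end{equation}

Let $\alpha<\beta<1\wedge 2\alpha$ and $q(h)=h^{-\beta}\|\Delta_hx\|$. Take $\gamma=1-\alpha/\beta\in(0,1/2)$, so that $\alpha+\beta\gamma=\beta$. Dividing \eqref{second} by $h^\beta$ gives
$$2q(h)\leq 2^\beta q(2h)+c\big(1+q(h)^\gamma\big),\qquad h\in(0,1].$$
For $h_0\in(0,1)$, let $Q=\sup_{h\geq h_0}q(h)$, which is finite. It is also the supremum over $[h_0,1]$, because $\Delta_hx=x$ for $h\geq 1$. Hence $(2-2^\beta)Q\leq c(1+Q^\gamma)$. Since $\beta<1$ and $\gamma<1$, this bounds $Q$ independently of $h_0$, and the first claim follows.

Now let $0<\eta<\alpha-1/2$. Choose $\beta\in(0,1)$ and $\gamma\in(0,1/2)$ with $\alpha+\beta\gamma=1+\eta$. The first claim and \eqref{second} give $\|\Delta_h^2x\|\leq ch^{1+\eta}$. For the difference quotients $y_h=\Delta_hx/h$, this reads
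$$2\|y_h-y_{2h}\|=\|\Delta_hy_h\|\leq ch^\eta.$$
Summing a geometric series, we see that $y_{2^{-n}h}$ converges uniformly to a continuous function $y$ with $\|y-y_h\|\leq ch^\eta$. Since $\int_0^ty_r(s)ds=r^{-1}\int_{t-r}^tx(s)ds$ tends to $x(t)$ as $r\to 0$, we have $x=1*y$. So $y=x'$, whatever $h$, and
\[
\|\Delta_hy\|\leq 2\|y-y_h\|+\|\Delta_hy_h\|\leq ch^\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop_uniq}}

We keep the setting of Section \ref{secreg}.

\begin{lemma}\label{uniq}
At most one function is driven by $b$.
\end{lemma}

\begin{proof}
Let $x=f*g$ and $\tilde x=f*\tilde g$ be driven by $b$. Fix $h\in(0,1)$ and set $v(t)=x(t)-\tilde x(t-h)$. Then $v\geq 0$ on $[0,h]$, and by Lemma \ref{reg}, $v$ is H\"older continuous of some order $\beta>\alpha$. Since $k*f=1$, the function $k*v$ is differentiable, with derivative $g(t)-\tilde g(t-h)$.

Suppose that $v$ has a zero in $[h,1]$ and let $t$ be the first one. As $x(t)=\tilde x(t-h)$, the terms involving $b$ cancel and $(k*v)'(t)=h$. But $v\geq 0$ on $[0,t]$, $v(t)=0$ and $k$ is decreasing, so for $0<r<t$,
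$$k*v(t)-k*v(t-r)\leq\int_0^rk(s)v(t-s)ds\leq cr^{1+\beta-\alpha}.$$
Dividing by $r$ and letting $r\to 0$ gives $h\leq 0$, a contradiction. Thus $v>0$ on $[h,1]$. Letting $h\to 0$ yields $x\geq\tilde x$, and we conclude by symmetry.
\end{proof}

Take a limit point $(Z,X)$, with $B$ as in Theorem \ref{theo_main}. For Wiener almost every $b$, the conditional law of $X$ given $B=b$ is carried by the functions driven by $b$. By Lemma \ref{uniq}, there is then exactly one such function $\Phi(b)$, and this conditional law is the Dirac mass at $\Phi(b)$. In particular $\Phi$ is measurable. So for any Brownian motion $B$, the process $\Phi(B)$ is the unique solution of \eqref{eint}. Every limit point thus has the law of $(B_{\Phi(B)},\Phi(B))$, and tightness gives the convergence.\qed

\subsection{Proof of Equation \eqref{equavol} in Theorem \ref{theo_deriv}}

Let $Z=B_X$. By Proposition \ref{prop_uniq}, $(Z,X)$ has the law of the limit, so $Z$ is a continuous martingale with bracket $X=1*Y$. (If $X$ is given as a limit point, Proposition \ref{prop_main} is enough here.) The process $Y$ is continuous and non-negative, and it is adapted as a left derivative of $X$. Taking expectations in \eqref{eint}, we find $\E[Y_s]=F^{\alpha,\lambda}(s)\leq c$ for almost every $s$.

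With $G_t=t+\kappa Z_t$, an integration by parts turns \eqref{eint} into $X_t=\int_0^tF^{\alpha,\lambda}(t-s)dG_s$. Hence
$$\frac{X_t-X_{t-h}}{h}=\int_0^tf_h(t-s)dG_s,\qquad f_h=\frac1h\int_0^hf(\cdot-r)dr.$$
Since $\alpha>1/2$, $f$ belongs to $L^2(0,1)$, and $f_h\to f$ in this space by continuity of translations. As $\E[Y_s]\leq c$, It\^o's isometry allows us to let $h\to 0$. For each $t$ we obtain, almost surely,
$$Y_t=F^{\alpha,\lambda}(t)+\kappa\int_0^tf(t-s)dZ_s.$$
Finally, let $W$ be an independent Brownian motion and set
$$B_t^1=\int_0^t\mathbf{1}_{\{Y_s>0\}}Y_s^{-1/2}dZ_s+\int_0^t\mathbf{1}_{\{Y_s=0\}}dW_s.$$
By L\'evy's characterization, $B^1$ is a Brownian motion. Since $\int\mathbf{1}_{\{Y_s=0\}}dZ_s$ has zero bracket, $dZ_s=\sqrt{Y_s}dB_s^1$, and \eqref{equavol} follows.\qed

\appendix

\section{Technical appendix}

We state here the three textbook results quoted in Section \ref{proofs}. Filtrations are augmented in the usual way.

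\subsection{Tightness}

The following is the criterion of Aldous \cite{aldous}. It is obtained by applying Theorem VI-4.5 and Proposition VI-3.26 of \cite{js} to processes stopped at time one.

\begin{proposition}\label{aldous}
Let $U^T$ be adapted c\`adl\`ag processes on $[0,1]$ with values in $\R^d$. Assume that $\sup_t|U_t^T|$ is bounded in probability, that the jumps of $U^T$ are bounded by constants tending to zero, and that for all $\varepsilon>0$,
$$\lim_{h\to 0}\ \limsup_{T\to+\infty}\ \sup_{\sigma,\tau}\ \mathbb{P}\big[|U_\tau^T-U_\sigma^T|>\varepsilon\big]=0,$$
where the supremum is over stopping times $\sigma\leq\tau\leq(\sigma+h)\wedge 1$. Then $(U^T)$ is tight for the Skorohod topology and its limit points are continuous.
\end{proposition}

\subsection{Martingales}

The next two statements are the Burkholder-Davis-Gundy inequality, see Theorem IV-48 in \cite{protter}, and the Dambis-Dubins-Schwarz theorem, see Theorem V-1.7 in \cite{ry}.

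\begin{proposition}\label{bdg}
For each $p\geq 1$ there is a constant $c_p$ such that every c\`adl\`ag local martingale $U$ on $[0,1]$ with $U_0=0$ satisfies $\E[\|U\|^p]\leq c_p\E\big[[U,U]_1^{p/2}\big]$. In particular, if $[U,U]_1$ is integrable, then $U$ and $U^2-[U,U]$ are martingales.
\end{proposition}

\begin{proposition}\label{dds}
Let $U$ be a continuous local martingale on $[0,1]$ with $U_0=0$. On an extension of the probability space, there is a Brownian motion $(B_s)_{s\geq 0}$ such that $U_t=B_{[U,U]_t}$ for all $t\in[0,1]$.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{aj}
E.~Abi Jaber.
\newblock Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels.
\newblock {\em Bernoulli}, 27(3):1583--1615, 2021.

\bibitem{aas}
E.~Abi Jaber, E.~Attal, and A.~S{\o}jmark.
\newblock Volterra clocks and their pure-jump limits: hitting times of curved boundaries.
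\newblock {\em arXiv:2605.29073}, 2026.

\bibitem{alp}
E.~Abi Jaber, M.~Larsson, and S.~Pulido.
\newblock Affine Volterra processes.
\newblock {\em The Annals of Applied Probability}, 29(5):3155--3200, 2019.

\bibitem{aldous}
D.~Aldous.
\newblock Stopping times and tightness.
\newblock {\em The Annals of Probability}, 6(2):335--340, 1978.

\bibitem{bacry}
E.~Bacry, S.~Delattre, M.~Hoffmann, and J.-F. Muzy.
\newblock Some limit theorems for Hawkes processes and application to financial statistics.
\newblock {\em Stochastic Processes and their Applications}, 123(7):2475--2499, 2013.

\bibitem{cpu}
M.~E. Caballero, J.~L. P\'erez Garmendia, and G.~Uribe Bravo.
\newblock A Lamperti-type representation of continuous-state branching processes with immigration.
\newblock {\em The Annals of Probability}, 41(3A):1585--1627, 2013.

\bibitem{er}
O.~El Euch and M.~Rosenbaum.
\newblock The characteristic function of rough Heston models.
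\newblock {\em Mathematical Finance}, 29(1):3--38, 2019.

\bibitem{gjr}
J.~Gatheral, T.~Jaisson, and M.~Rosenbaum.
\newblock Volatility is rough.
\newblock {\em Quantitative Finance}, 18(6):933--949, 2018.

\bibitem{gls}
G.~Gripenberg, S.-O. Londen, and O.~Staffans.
\newblock {\em Volterra integral and functional equations}.
\newblock Cambridge University Press, 1990.

\bibitem{hawkes}
A.~G. Hawkes.
\newblock Spectra of some self-exciting and mutually exciting point processes.
\newblock {\em Biometrika}, 58(1):83--90, 1971.

\bibitem{hxz}
U.~Horst, W.~Xu, and R.~Zhang.
\newblock Convergence of heavy-tailed Hawkes processes and the microstructure of rough volatility.
\newblock {\em arXiv:2312.08784}, 2023.

\bibitem{huber}
F.~Huber.
\newblock Pathwise non-uniqueness of the rough CIR and the rough Heston model.
\newblock {\em arXiv:2612.01310}, 2026.

\bibitem{js}
J.~Jacod and A.~N. Shiryaev.
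\newblock {\em Limit theorems for stochastic processes}.
\newblock Springer, second edition, 2003.

\bibitem{jaisson}
T.~Jaisson.
\newblock Market impact as anticipation of the order flow imbalance.
\newblock {\em Quantitative Finance}, 15(7):1123--1135, 2015.

\bibitem{jr15}
T.~Jaisson and M.~Rosenbaum.
\newblock Limit theorems for nearly unstable Hawkes processes.
\newblock {\em The Annals of Applied Probability}, 25(2):600--631, 2015.

\bibitem{jr16}
T.~Jaisson and M.~Rosenbaum.
\newblock Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes.
\newblock {\em The Annals of Applied Probability}, 26(5):2860--2882, 2016. Preprint version: arXiv, April 2015.

\bibitem{jus}
P.~Jusselin and M.~Rosenbaum.
\newblock No-arbitrage implies power-law market impact and rough volatility.
\newblock {\em Mathematical Finance}, 30(4):1309--1336, 2020. arXiv:1805.07134.

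\bibitem{luchko}
Y.~Luchko.
\newblock Maximum principle for the generalized time-fractional diffusion equation.
\newblock {\em Journal of Mathematical Analysis and Applications}, 351(1):218--223, 2009.

\bibitem{marchaud}
A.~Marchaud.
\newblock Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles.
\newblock {\em Journal de Math\'ematiques Pures et Appliqu\'ees}, 6:337--425, 1927.

\bibitem{mcc}
R.~McCrickerd.
\newblock On spatially irregular ordinary differential equations and a pathwise volatility modelling framework.
\newblock {\em arXiv:1902.01673}, 2019.

\bibitem{neuman}
E.~Neuman.
\newblock Pathwise nonuniqueness in the rough Heston model.
\newblock {\em arXiv:2612.02277}, 2026.

\bibitem{pz}
T.~Pace and G.~\v{Z}itkovi\'c.
\newblock Convergence of nonhomogeneous Hawkes processes and Feller random measures.
\newblock {\em arXiv:2412.15999}, 2024.

\bibitem{protter}
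P.~E. Protter.
\newblock {\em Stochastic integration and differential equations}.
\newblock Springer, second edition, 2004.

\bibitem{ry}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer, third edition, 1999.

\bibitem{sx}
G.~Szymanski and W.~Xu.
\newblock Mean-field limits for nearly unstable Hawkes processes.
\newblock {\em arXiv:2501.11648}, 2025.

\bibitem{xu}
W.~Xu.
\newblock Scaling limit theorems for multivariate Hawkes processes and stochastic Volterra equations with measure kernel.
\newblock {\em arXiv:2412.14459}, 2024.

\bibitem{zygmund}
A.~Zygmund.
\newblock Smooth functions.
\newblock {\em Duke Mathematical Journal}, 12(1):47--76, 1945.

\end{thebibliography}

\end{document}
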